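\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Ht}{\tilde{H}}

\begin{document}

\title{Macdonald reciprocity and the genus one hook identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two hook identities of Carlsson and Rodriguez
Villegas~\cite{CRV}, the first of which is the $q,t$-Nekrasov--Okounkov
formula. The Cauchy identity and Macdonald--Koornwinder reciprocity give both
generating series a functional equation under $u\mapsto T/u$. Together with
the evident symmetry $u\mapsto 1/u$ and one trivial specialization, this
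determines them.
\end{abstract}

\section{Introduction}

Let $z,w,u,T$ be independent variables, and put $q=z^2$, $t=w^2$ and
$M=(1-q)(1-t)$. Writing $a(s)$ and $l(s)$ for the arm and leg of a cell $s$,
attach to a partition $\lambda$ the genus one hook function
\[
\mathcal{H}_\lambda(u;z,w):=\prod_{s\in\lambda}
\frac{(z^{2a(s)+1}-uw^{2l(s)+1})(z^{2a(s)+1}-u^{-1}w^{2l(s)+1})}
{(z^{2a(s)+2}-w^{2l(s)})(z^{2a(s)}-w^{2l(s)+2})}
\]
and the polynomials
\[
B_\lambda:=\sum_{(i,j)\in\lambda}q^{j-1}t^{i-1},\qquad
\psi_\lambda:=1-MB_\lambda.
\]
We study the two series
\[
Z_k:=\sum_\lambda \mathcal{H}_\lambda(u;z,w)\,\psi_\lambda^k\,T^{|\lambda|},
\qquad k=0,1.
\]
At $u=1$, the conjectural formulas for mixed Hodge polynomials of character
varieties predict closed forms for both; see \cite[Conj.~4.3.2]{HRV} and
\cite[Conj.~4.2]{HLV}. Carlsson and Rodriguez Villegas proved these in the
following stronger form, where $\Log$ is the plethystic logarithm. We give a
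new proof (see \S\ref{sec-proof}).

\begin{theorem}[{\cite[Thm.~1.0.2]{CRV}}]
\label{main}
We have
\begin{align}
(z^2-1)(1-w^2)\Log Z_0&=(z-uw)(z-u^{-1}w)\,\frac{T}{1-T},\label{first}\\
(z^2-1)(1-w^2)\Log Z_1&=(z-uw)(z-u^{-1}w)(z^2+w^2-z^2w^2)\,\frac{T}{1-T}.
\label{second}
\end{align}
\end{theorem}

\begin{remark}
The left hand sides are called $\mathbb{H}_1$ and $\mathbb{H}_{1,\psi}$
in~\cite{CRV}. That preprint prints $\psi_\lambda=1+MB_\lambda$, which is a
misprint: with this sign \eqref{second} fails at order $T$. The eigenvalue of
the operator $D_0$ used in the proof there is $1-MB_\lambda$, and this is also
the sign in \cite[Conj.~4.2]{HLV}. The series with the printed sign is
$2Z_0-Z_1$, so the theorem evaluates it as well.
\end{remark}

\begin{corollary}
The following identity holds. Its case $u=1$ is \cite[Conj.~4.2]{HLV}.
\[
\frac{Z_1}{Z_0}=\prod_{n\geq1}
\frac{(1-uzwT^n)(1-u^{-1}zwT^n)}{(1-z^2T^n)(1-w^2T^n)}.
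\]
\end{corollary}
\begin{proof}
Subtract \eqref{first} from \eqref{second}, divide by $-M$, and take the
plethystic exponential.
\end{proof}

The proof in \cite{CRV} expresses $Z_0$ and $Z_1$ as traces involving the
vertex operator of Carlsson, Nekrasov and Okounkov~\cite{CNO}. It needs their
formula for the matrix elements of this operator, which rests on the
Cherednik--Macdonald--Mehta identity (see \cite{AW} for the relation with
Tesler's identity and reciprocity). For \eqref{second} it also needs a constant
term evaluation, carried out with residues, a limiting argument and the
$q$-binomial theorem. Rains and Warnaar~\cite{RW} proved \eqref{first}
independently. Besides Cauchy identities and reciprocity, they use the binomial
theorem for interpolation Macdonald polynomials and evaluate a fourfold sum of
skew Macdonald polynomials. Their appendix, following a suggestion of Bryan,
also deduces \eqref{first} from Waelder's theorem on the equivariant elliptic
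genera of Hilbert schemes.

The proof below treats the two identities together and imports only the three
textbook properties of Macdonald polynomials stated in \S\ref{sec-sym}. Its
main step is Proposition~\ref{symmetry}, which says that
\[
\Exp\big((M^{-1}-k)zwu\big)\,Z_k\quad\text{is invariant under }u\mapsto T/u .
\]
The cases $k=0,1$ come from the first two Taylor coefficients of one visibly
symmetric double sum. As $Z_k$ is also invariant under $u\mapsto1/u$, the
coefficients of $\Log Z_k$ can then be read off. No operators, traces,
residues, or skew or interpolation polynomials occur.

The closest earlier work is \cite[\S3]{RW}. Rains and Warnaar already derive
this symmetry from reciprocity for a finite analogue $f_{n,m}$ of $Z_0$, so the
case $k=0$ of Proposition~\ref{symmetry} is essentially theirs. They also note
the trivial specialization that we use, but they evaluate the series by the
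other means described above. The double sum for $k=0$ also appears as a refined
topological vertex amplitude in \cite[\S2]{AK}. Recovering a series from
quasi-periodicity and one special value is the classical method for the Jacobi
triple product and the Macdonald identities~\cite{MacAff}. What is new here, to
our knowledge, is the observation that the symmetry suffices to prove
\eqref{first}, and the use of the free parameter in reciprocity to obtain
\eqref{second} from the same computation.

\section{Preliminaries on partitions and symmetric functions}

We work over $K=\mathbb{Q}(z,w)$. A bar denotes the substitution
$(q,t)\mapsto(q^{-1},t^{-1})$, which leaves all other variables fixed.

\subsection{Partitions}

The cells of $\lambda$ are the pairs $s=(i,j)$ with $1\leq j\leq\lambda_i$. If
$\lambda'$ is the conjugate partition, then $a(s)=\lambda_i-j$ and
$l(s)=\lambda'_j-i$; we abbreviate these to $a$ and $l$. Put
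$\chi_s=q^{j-1}t^{i-1}$, so that $B_\lambda=\sum_{s\in\lambda}\chi_s$, and define
\[
E_\lambda:=\sum_{s\in\lambda}\big(q^{a}t^{-l-1}+q^{-a-1}t^{l}\big),\qquad
N_\lambda(y):=\prod_{s\in\lambda}(1-yq^{a}t^{-l-1})(1-yq^{-a-1}t^{l}).
\]
We write $N_\lambda$ for $N_\lambda(qt)$. With $\rho=z^{2a+1}w^{-2l-1}$, the two
monomials that $s$ contributes to $E_\lambda$ are $\rho^{\pm1}/(zw)$, and its
factor in $\mathcal{H}_\lambda$ is
\[
\frac{zw}{u}\cdot
\frac{(1-u\rho)(1-u\rho^{-1})}{(1-zw\rho)(1-zw\rho^{-1})}.
\]
Therefore
\begin{equation}
\label{Zxy}
Z_k=\sum_\lambda x^{|\lambda|}\,\frac{N_\lambda(y)}{N_\lambda}\,\psi_\lambda^k,
\qquad\text{where}\quad x:=\frac{zwT}{u},\quad y:=zwu.
\end{equation}
In particular $Z_k$ lies in $1+xK[y][[x]]$, and so in both $K[[x,y]]$ and
$K[u^{\pm1}][[T]]$.

The next lemma is the standard formula for the tangent character of the Hilbert
scheme of points in the plane. We include the usual proof (cf.\ \cite[\S2]{NY}).

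\begin{lemma}
\label{armleg}
We have $\psi_\lambda\overline{\psi}_\lambda=1-ME_\lambda$.
\end{lemma}
\begin{proof}
Let $F=(1-\psi_\lambda\overline{\psi}_\lambda)/M$. Since $\overline{M}=M/(qt)$,
we have $F=\overline{F}/(qt)$, and also
$F=B_\lambda+\psi_\lambda\overline{B}_\lambda/(qt)$, a Laurent polynomial.
Summing by rows and by columns respectively gives, in
$\mathbb{Z}[q^{\pm1}]((t))$,
\[
\psi_\lambda=(1-t)\sum_{i\geq1}q^{\lambda_i}t^{i-1},\qquad
(1-t)\,\frac{\overline{B}_\lambda}{qt}=\sum_{j\geq1}q^{-j}(t^{-\lambda'_j}-1).
\]
Hence
\[
F=B_\lambda+\sum_{i,j\geq1}q^{\lambda_i-j}\big(t^{i-1-\lambda'_j}-t^{i-1}\big).
\]
The exponent $\lambda_i-j$ is nonnegative exactly when $(i,j)\in\lambda$, and
$\sum_{(i,j)\in\lambda}q^{\lambda_i-j}t^{i-1}=B_\lambda$. So the part of $F$ of
nonnegative degree in $q$ is $\sum_s q^at^{-l-1}$. By $F=\overline{F}/(qt)$, the
part of negative degree is $\sum_s q^{-a-1}t^l$. Thus $F=E_\lambda$.
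\end{proof}

\subsection{Symmetric functions}
\label{sec-sym}

Let $A^{(r)}$ be the result of raising every variable in $A$ to the $r$th power.
For a symmetric function $f$, let $f[A]$ be its image under
$p_r\mapsto A^{(r)}$. For power series $A$ with constant term $0$ and $F$ with
constant term $1$, the mutually inverse plethystic exponential and logarithm are
\[
\Exp(A)=\sum_{n\geq0}h_n[A]=\exp\sum_{r\geq1}\frac{A^{(r)}}{r},\qquad
\Log F=\sum_{r\geq1}\frac{\text{m\"ob}(r)}{r}\log F^{(r)},
\]
where $\text{m\"ob}$ is the M\"obius function. Both commute with substituting a
monomial for a variable. We have $\Exp(A+A')=\Exp(A)\Exp(A')$, and
$\Exp(-m)=1-m$ for a monomial $m$. For instance,
$\Exp(-yE_\lambda)=N_\lambda(y)$.

Let $\Ht_\mu[X]=\Ht_\mu[X;q,t]$ be the modified Macdonald polynomial, which is
homogeneous of degree $|\mu|$. In terms of the integral form $J_\mu$ it is
$t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}]$, where $n(\mu)=\sum_{s\in\mu}l(s)$. We
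use three standard facts, found in this notation in \cite{GHT} and
\cite[Ch.~2]{Hag}. They are the \emph{Cauchy identity}
\begin{equation}
\label{cauchy}
\sum_{|\mu|=n}\frac{\Ht_\mu[X]\,\Ht_\mu[Y]}
{\prod_{s\in\mu}(q^a-t^{l+1})(t^l-q^{a+1})}=e_n\left[\frac{XY}{M}\right],
\end{equation}
the \emph{inversion formula}, in which $\omega$ is the involution
$p_r\mapsto(-1)^{r-1}p_r$,
\begin{equation}
\label{inversion}
\omega\Ht_\mu[X;q,t]=\Ht_\mu[X;q^{-1},t^{-1}]\prod_{s\in\mu}q^at^l,
\end{equation}
and \emph{Macdonald--Koornwinder reciprocity}, valid for all partitions
$\lambda,\mu$ and a variable $v$,
\begin{equation}
\label{reciprocity}
\frac{\Ht_\mu[1-v\psi_\lambda]}{\prod_{s\in\mu}(1-v\chi_s)}
=\frac{\Ht_\lambda[1-v\psi_\mu]}{\prod_{s\in\lambda}(1-v\chi_s)}.
\end{equation}
All three restate results of \cite[Ch.~VI]{Mac}. The first is (4.13) with the
norm (6.19), and the second is (4.14)(iv). The third is the evaluation symmetry
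(6.6) in $n$ variables combined with $(6.11')$, with $t^{-n}$ replaced by $v$.

The denominator in \eqref{cauchy} equals $N_\mu\prod_{s\in\mu}q^at^l$. Applying
$\omega$ in $Y$ turns $e_n[XY/M]$ into $h_n[XY/M]$, so \eqref{cauchy} and
\eqref{inversion} combine to
\begin{equation}
\label{cauchy2}
\sum_\mu \frac{y^{|\mu|}}{N_\mu}\,\Ht_\mu[X;q,t]\,\Ht_\mu[Y;q^{-1},t^{-1}]
=\Exp\left(\frac{yXY}{M}\right).
\end{equation}

\section{The symmetry}

\begin{proposition}
\label{symmetry}
For $k=0,1$, the series $\Exp\big((M^{-1}-k)y\big)\,Z_k\in K[[x,y]]$ is
symmetric in $x$ and $y$.
\end{proposition}
\begin{proof}
Replace $v$ by $v^{-1}$ in \eqref{reciprocity}. By homogeneity the left hand
side becomes $\Ht_\mu[v-\psi_\lambda]/\prod_{s\in\mu}(v-\chi_s)$. Clearing
denominators, we see that the polynomial
\[
S_{\lambda\mu}(v):=\Ht_\mu[v-\psi_\lambda]\prod_{s\in\lambda}(v-\chi_s)
\]
is symmetric in $\lambda$ and $\mu$. Hence
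\[
\Phi:=\sum_{\lambda,\mu}\frac{x^{|\lambda|}y^{|\mu|}}{N_\lambda N_\mu}\,
S_{\lambda\mu}(0)\,\overline{S_{\lambda\mu}(v)}\ \in K[[x,y,v]]
\]
is symmetric in $x$ and $y$.

Since $(-\chi_s)(v-\chi_s^{-1})=1-v\chi_s$, we have
\[
S_{\lambda\mu}(0)\,\overline{S_{\lambda\mu}(v)}
=\Exp(-vB_\lambda)\,\Ht_\mu[-\psi_\lambda;q,t]\,
\Ht_\mu[v-\overline{\psi}_\lambda;q^{-1},t^{-1}].
\]
Summing over $\mu$ with \eqref{cauchy2} gives
\[
\Phi=\sum_\lambda\frac{x^{|\lambda|}}{N_\lambda}
\Exp\left(-vB_\lambda+\frac{y\psi_\lambda(\overline{\psi}_\lambda-v)}{M}\right).
\]
By Lemma~\ref{armleg} and $B_\lambda=(1-\psi_\lambda)/M$, the argument of $\Exp$
equals
\[
\frac{y-v}{M}-yE_\lambda+\frac{v(1-y)\psi_\lambda}{M}.
\]
Comparing with \eqref{Zxy}, we obtain
\begin{align*}
\Exp\left(\frac vM\right)\Phi
&=\Exp\left(\frac yM\right)\sum_\lambda x^{|\lambda|}\,
\frac{N_\lambda(y)}{N_\lambda}\,\Exp\left(\frac{v(1-y)\psi_\lambda}{M}\right)\\
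&=\Exp\left(\frac yM\right)\left(Z_0+\frac vM\,(1-y)Z_1+O(v^2)\right).
\end{align*}
The left hand side is symmetric in $x$ and $y$. As $1-y=\Exp(-y)$, its
coefficients of $v^0$ and $v^1$ give the cases $k=0$ and $k=1$.
\end{proof}

\section{Proof of the main identities}
\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k\in\{0,1\}$ and put $c=zw(M^{-1}-k)$. The plethystic logarithm of the
series in Proposition~\ref{symmetry} is a symmetric element of $K[[x,y]]$. Write
it in terms of $T$ and $u$ as
\[
cu+\Log Z_k=\sum_{n\geq0}\ \sum_{m\in\mathbb{Z}}b_{n,m}T^nu^m,
\qquad b_{n,m}\in K.
\]
The coefficients have the following properties.
\begin{enumerate}
\item[(a)] $b_{0,1}=c$ and $b_{0,m}=0$ for $m\neq1$, because $Z_k=1+O(T)$.
\item[(b)] $b_{n,m}=0$ if $n+m<0$, because $T^nu^m$ is a scalar multiple of
$x^ny^{n+m}$.
\item[(c)] $b_{n,m}=b_{n,-m}$ if $n\geq1$, because each $\mathcal{H}_\lambda$ is
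invariant under $u\mapsto u^{-1}$.
\item[(d)] $b_{n,m}=b_{n+m,-m}$ if $n+m\geq0$, because exchanging $x$ and $y$
fixes $T$ and sends $u$ to $T/u$.
\end{enumerate}

Let $m\geq1$. By (d) and (c),
\[
b_{n,m}=b_{n+m,-m}=b_{n+m,m}\qquad(n\geq0),
\]
so $b_{n,m}$ depends only on $n$ modulo $m$. For $0<n<m$ we have
$b_{n,m}=b_{n,-m}=0$ by (c) and (b), and the value at $n=0$ is given by (a).
Thus, for every $n$, we have $b_{n,1}=c$ and $b_{n,m}=0$ for $m\geq2$. Using (c)
once more,
\[
\Log Z_k=\sum_{n\geq1}\big(c\,(u+u^{-1})+b_{n,0}\big)\,T^n.
\]

Every nonempty partition has a cell with $a=l=0$, which contributes the factor
$z-uw$ to $\mathcal{H}_\lambda$. So at $u=z/w$ we have $Z_k=1$ and $\Log Z_k=0$,
whence $b_{n,0}=-c\,(z/w+w/z)$ for $n\geq1$. Therefore
\[
\Log Z_k=c\left(u+\frac1u-\frac zw-\frac wz\right)\frac{T}{1-T}
=-\frac{1-kM}{M}\,(z-uw)(z-u^{-1}w)\,\frac{T}{1-T}.
\]
Since $(z^2-1)(1-w^2)=-M$ and $1-M=z^2+w^2-z^2w^2$, this is \eqref{first} for
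$k=0$ and \eqref{second} for $k=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S.~Albion Ferlinc and J.~J.~Wen,
\emph{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.

\bibitem{AK} H.~Awata and H.~Kanno,
\emph{Changing the preferred direction of the refined topological vertex},
arXiv:0903.5383.

\bibitem{CNO} E.~Carlsson, N.~Nekrasov and A.~Okounkov,
\emph{Five dimensional gauge theories and vertex operators},
Mosc. Math. J. \textbf{14} (2014).

\bibitem{CRV} E.~Carlsson and F.~Rodriguez Villegas,
\emph{Vertex operators and character varieties}, arXiv preprint, March 2016.

\bibitem{GHT} A.~M.~Garsia, M.~Haiman and G.~Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999), B42m.

\bibitem{Hag} J.~Haglund,
\emph{The $q,t$-Catalan numbers and the space of diagonal harmonics},
University Lecture Series 41, Amer. Math. Soc., 2008.

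\bibitem{HLV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas,
\emph{Topology of character varieties and representations of quivers},
arXiv:0905.3491.

\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas,
\emph{Mixed Hodge polynomials of character varieties},
Invent. Math. \textbf{174} (2008).

\bibitem{MacAff} I.~G.~Macdonald,
\emph{Affine root systems and Dedekind's $\eta$-function},
Invent. Math. \textbf{15} (1972).

\bibitem{Mac} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NY} H.~Nakajima and K.~Yoshioka,
\emph{Instanton counting on blowup.~I}, Invent. Math. \textbf{162} (2005).

\bibitem{RW} E.~M.~Rains and S.~O.~Warnaar,
\emph{A Nekrasov--Okounkov formula for Macdonald polynomials},
J. Algebraic Combin. \textbf{48} (2018); arXiv:1606.04613.

\end{thebibliography}

\end{document}
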